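\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ann}{Ann}

\title[The index of reducibility by lifting cocycles]
{The index of reducibility of deep parameter ideals:\\
a short proof by lifting cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a $d$-dimensional module with finite local cohomologies over a
Noetherian local ring $(A,\m,k)$. Every parameter ideal in a high power of
$\m$ has index of reducibility $\sum_i\binom di\dim_k\Soc H^i_\m(M)$ on $M$.
This was proved by Liu and Rogers under a vanishing hypothesis, and in general
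by Cuong and Truong and by Cuong and Quy. We give a proof of about a page that
uses only the \v Cech complex, the Koszul complex and one identity between
cochains. A variant of the identity shows that if $\m^n$ kills $H^i_\m(M)$ for
all $i<d$, then the formula holds inside $\m^{n+1}$. This improves the known
bound $\m^{2n}$ and is best possible for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m,k)$ be a Noetherian local ring and $M\neq0$ a finitely generated
$A$-module of dimension $d$. For an $A$-module $N$ put
\[
\Soc N=(0:_N\m),\qquad \sigma(N)=\dim_k\Soc N .
\]
A \emph{parameter ideal} for $M$ is an ideal $\q=(x_1,\dots,x_d)\subseteq\m$
such that $M/\q M$ has finite length. Its \emph{index of reducibility} on $M$
is the number of terms in an irredundant expression of $\q M$ as an
intersection of irreducible submodules. It is classical that this number is
$\sigma(M/\q M)$.

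The module $M$ has \emph{finite local cohomologies} (or is \emph{generalized
Cohen--Macaulay}) if $H^i_\m(M)$ has finite length for all $i<d$. Such a module
satisfies the hypothesis of the following theorem for some $n$.

\begin{theorem}\label{main}
Let $n\geq1$ and suppose that $\m^nH^i_\m(M)=0$ for all $i<d$. Then for every
parameter ideal $\q\subseteq\m^{2n}$ for $M$,
\begin{equation}\label{formula}
\sigma(M/\q M)=\sum_{i=0}^d\binom di\,\sigma\bigl(H^i_\m(M)\bigr).
\end{equation}
\end{theorem}

\subsection*{Previous results}
Formula \eqref{formula}, for all $\q$ in some power of $\m$, was proved by Goto
and Sakurai \cite[Corollary~3.13]{GS} in the Buchsbaum case and by Rogers
\cite{R} in low dimension. The Main Theorem of Liu and Rogers
\cite[Theorem~1.4]{LR} asserts it for modules with finite local cohomologies
such that, for some $r$, $H^i_\m(M)=0$ for $i\notin\{0,r,d\}$.
Theorem~\ref{main} contains that statement, with $\ell=2n$ in their notation.
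Their proof reduces to positive depth and then analyses sums and intersections
of unmixed components, using the theory of standard systems of parameters.

I know of two later proofs. Both remove the vanishing hypothesis.

Cuong and Truong \cite[Theorem~1.1]{CT} establish a Pascal recursion for the
socle dimensions of the modules $H^i_\m(M/(x_1,\dots,x_j)M)$. They use five
preparatory lemmas, which rest on standard parameter ideals, the Artin--Rees
lemma and Vasconcelos's bound on reduction numbers. They also use two results
on Koszul cohomology, due to Goto--Suzuki and to Goto--Sakurai.

Cuong and Quy \cite[Corollary~4.3]{CQ} prove Theorem~\ref{main} as stated
above; see also \cite[Remark~2.4]{CQ3}. Theirs is the simplest proof, and
$2n$ the best exponent, known to me. They regard the sequences
\[
0\to H^i_\m(M)\to H^i_\m(M/xM)\to H^{i+1}_\m(M)\to0\qquad(i<d-1)
\]
as classes $E^i_x$ in $\operatorname{Ext}^1$. For suitable $x$ and $y$ they
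prove $E^i_{x+y}=E^i_x+E^i_y$ and $E^i_{xy}=yE^i_x$, together with analogues
for a second family of classes needed in the top degree
\cite[Theorem~2.2]{CQ}. A prime avoidance theorem for products of ideals
\cite[Lemma~3.1]{CQ} lets them write $x=\sum a_jb_j$ so that all terms and all
partial sums are again parameters. They deduce that the sequences split, and
conclude by induction. The method is summarized in \cite[Section~2]{CQ2}.

\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{main} in
Section~\ref{sec:proof}. It makes two simplifications.
\begin{itemize}
\item We do not split any sequence. It is enough to lift one cohomology class
at a time, and the lift can be written down (Lemma~\ref{lift}). This removes
the extension classes and the separate treatment of the top degree.
\item We take the mapping cone of $x$ instead of the quotient by $x$. Cones
behave in the same way for all elements, including zero-divisors. This removes
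prime avoidance and all special handling of $H^0_\m(M)$.
\end{itemize}
No result on generalized Cohen--Macaulay modules or standard parameters is
used, and no result of the papers above. I do keep three of their ideas:
surjectivity on socles \cite{GS}, the Pascal recursion \cite{CT}, and writing a
parameter as a sum of products of annihilators \cite{CQ}.

The explicit lift also gives the following improvement, which to my knowledge
is new. It is proved in Section~\ref{sec:sharp} and is not needed for
Theorem~\ref{main}.

\begin{theorem}\label{sharp}
In Theorem~\ref{main}, $\m^{2n}$ can be replaced by $\m^{n+1}$. There is no
$n\geq1$ for which it can be replaced by $\m^n$.
\end{theorem}

\section{The proof}\label{sec:proof}

Complexes are cochain complexes of $A$-modules indexed by $\mathbb Z$. We use
three textbook facts; see \cite[Sections~1.6 and~3.5]{BH} and
\cite[Chapter~5]{BS}.

\begin{enumerate}
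\item[(A)] If $\q=(x_1,\dots,x_d)$ is a parameter ideal for $M$, the \v Cech
complex
\[
C:\quad 0\to M\to\bigoplus_jM_{x_j}\to\dots\to M_{x_1\cdots x_d}\to0
\qquad(C^0=M)
\]
has cohomology $H^i(C)\cong H^i_\q(M)\cong H^i_\m(M)$. The second isomorphism
holds because $\q+\Ann M$ is $\m$-primary.

\item[(B)] For $x\in A$ let $K(x)$ be the complex $A\xrightarrow{x}A$ in
degrees $0$ and $1$. Let $K=K(x_d)\otimes\dots\otimes K(x_1)$ be the Koszul
complex. For any module $N$, each $x_j$ kills the cohomology of $K\otimes N$,
and $H^d(K\otimes N)=N/\q N$.

\item[(C)] For any complex $X$, the complex $Y=K(x)\otimes X$ is the shifted
mapping cone of $x$:
\[
Y^i=X^i\oplus X^{i-1},\qquad \partial(z,w)=(\partial z,\;xz-\partial w).
\]
The maps $w\mapsto(0,w)$ and $(z,w)\mapsto z$ induce an exact sequence
\[
H^{i-1}(X)\xrightarrow{\ x\ }H^{i-1}(X)\longrightarrow H^i(Y)
\xrightarrow{\ \pi\ }H^i(X).
\]
\end{enumerate}

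\begin{lemma}\label{lift}
In the situation of {\rm(C)}, let $I$ and $J$ be ideals with $x\in IJ$ and
$JH^{i-1}(X)=0$. Then every class in $H^i(X)$ killed by $I$ is the image under
$\pi$ of a class killed by $I$.
\end{lemma}

\begin{proof}
Let the cocycle $z$ represent the class. For each $a\in I$ choose
$h(a)\in X^{i-1}$ with $\partial h(a)=az$; the function $h$ need not be linear.
Write $x=\sum_ja_jb_j$ with $a_j\in I$ and $b_j\in J$, and put
$w=\sum_jb_jh(a_j)$. Then $\partial w=xz$, so $(z,w)$ is a cocycle of $Y$
lifting $z$. For $a\in I$ we have
\begin{equation}\label{identity}
aw-x\,h(a)=\sum_jb_j\bigl(a\,h(a_j)-a_j\,h(a)\bigr).
\end{equation}
Each bracket is a cocycle, since its differential is $aa_jz-a_jaz=0$, and each
$b_j$ kills $H^{i-1}(X)$. So \eqref{identity} equals $\partial v$ for some
$v\in X^{i-2}$. Hence $a\,(z,w)=\partial\bigl(h(a),-v\bigr)$ is a coboundary.
\end{proof}

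\begin{proof}[Proof of Theorem~\ref{main}]
Put $J=\m^n$ and $\q=(x_1,\dots,x_d)$. Let $X_0=C$ be the \v Cech complex and
let $X_j=K(x_j)\otimes X_{j-1}$ for $1\le j\le d$, so that $X_d=K\otimes C$.

\smallskip
\emph{Step 1: $H^d(X_d)\cong M/\q M$.}
For $p\geq1$, the module $C^p$ is a direct sum of modules on each of which some
$x_j$ acts bijectively. So $K\otimes C^p$ is exact by (B). The kernel of the
projection $K\otimes C\to K\otimes M$ has a finite filtration whose quotients
are shifts of these complexes, so it is exact too. Thus
$H^d(X_d)\cong H^d(K\otimes M)=M/\q M$.

\smallskip
\emph{Step 2: adding one parameter.}
Call a complex $X$ \emph{good} if $JH^i(X)=0$ for all $i<d$. By (A), $X_0$ is
good. Suppose that $X_{j-1}$ is good, and let $i\leq d$. Then $J$, and hence
$x_j$, kills $H^{i-1}(X_{j-1})$, so (C) gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow H^{i-1}(X_{j-1})\longrightarrow H^i(X_j)
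\xrightarrow{\ \pi\ }H^i(X_{j-1}).
\end{equation}
Since $x_j\in J^2\subseteq\m J$, Lemma~\ref{lift} applies with $I=J$ and with
$I=\m$.

Take $I=J$, and let $\eta\in H^i(X_j)$ with $i<d$. As $J$ kills $\pi(\eta)$,
the lemma gives a class $\eta'$ killed by $J$ with $\pi(\eta')=\pi(\eta)$. By
\eqref{seq}, $J$ also kills $\eta-\eta'$. So $J\eta=0$, and $X_j$ is good. By
induction all the $X_j$ are good.

Take $I=\m$. The lemma says that $\pi$ is surjective on socles. Since $\Soc$ is
left exact, \eqref{seq} gives
\[
\sigma\bigl(H^i(X_j)\bigr)
=\sigma\bigl(H^{i-1}(X_{j-1})\bigr)+\sigma\bigl(H^i(X_{j-1})\bigr)
\qquad(i\leq d,\ 1\leq j\leq d).
\]

\smallskip
\emph{Step 3: counting.}
Apply this recursion $d$ times. By Step~1, Pascal's rule and (A),
\[
\sigma(M/\q M)=\sigma\bigl(H^d(X_d)\bigr)
=\sum_{i=0}^d\binom di\sigma\bigl(H^i(X_0)\bigr)
=\sum_{i=0}^d\binom di\sigma\bigl(H^i_\m(M)\bigr).\qedhere
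\]
\end{proof}

\section{The optimal exponent}\label{sec:sharp}

When $I$ and $J$ are powers of $\m$, each bracket in \eqref{identity} can be
broken into steps that exchange one factor at a time. The device is the
familiar one which shows that the relations among the monomials of a given
degree are generated by linear relations.

\begin{lemma}\label{lift2}
In the situation of {\rm(C)}, suppose that $x\in\m^{n+1}$ and
$\m^nH^{i-1}(X)=0$. Then the conclusion of Lemma~\ref{lift} holds for $I=\m^s$
whenever $1\leq s\leq n$.
\end{lemma}

\begin{proof}
Choose $z$ and $h$ as in the proof of Lemma~\ref{lift}. Let
$u_1,\dots,u_{n+s+1}\in\m$ and put
\[
a=u_1\cdots u_s,\qquad b=u_{s+1}\cdots u_{n+1},\qquad
c=u_{n+2}\cdots u_{n+s+1}.
\]
We claim that $b\bigl(a\,h(c)-c\,h(a)\bigr)$ is a coboundary. For
$0\leq p\leq n+1$ put
\[
t_p=(u_1\cdots u_p)\,(u_{p+s+1}\cdots u_{n+s+1})\;h(u_{p+1}\cdots u_{p+s}),
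\]
where empty products are $1$. Then $t_0=bc\,h(a)$ and $t_{n+1}=ab\,h(c)$. For
$0\leq p\leq n$, the difference $t_{p+1}-t_p$ is the product of the scalar
\[
(u_1\cdots u_p)\,(u_{p+s+2}\cdots u_{n+s+1})\in\m^n
\]
and the cocycle
\[
u_{p+1}\,h(u_{p+2}\cdots u_{p+s+1})-u_{p+s+1}\,h(u_{p+1}\cdots u_{p+s})
\in X^{i-1}.
\]
So it is a coboundary, and summing over $p$ proves the claim.

Now write $x=\sum_ja_jb_j$, where each $a_j$ is a product of $s$ elements of
$\m$ and each $b_j$ is a product of $n+1-s$ elements of $\m$. Put
$w=\sum_jb_jh(a_j)$, so that $(z,w)$ is a cocycle lifting $z$. If $a$ is a
product of $s$ elements of $\m$, then by the claim every term on the right of
\eqref{identity} is a coboundary. As before, $a$ then kills the class of
$(z,w)$. Such elements $a$ generate $\m^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The proof of Theorem~\ref{main} used $\q\subseteq\m^{2n}$ only to know that
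$x_j\in\m^n$ and that the conclusion of Lemma~\ref{lift} holds for $I=\m^n$ and
$I=\m$. By Lemma~\ref{lift2}, both remain true when $\q\subseteq\m^{n+1}$.

For the second assertion, let $M=A=k[[u,v]]/(v^2,u^nv)$. Here $d=1$ and
$A/vA=k[[u]]$. The module $H^0_\m(A)=vA\cong k[[u]]/(u^n)$ is killed by $\m^n$,
and $H^1_\m(A)\cong H^1_\m(k[[u]])$. Both have one-dimensional socle, so the
right side of \eqref{formula} is $2$. But for the parameter ideal
$\q=(u^n)\subseteq\m^n$, the socle of $A/\q=k[[u,v]]/(u^n,v^2)$ is spanned by
$u^{n-1}v$. So the left side is $1$.
\end{proof}

\begin{example}
Liu and Rogers \cite[Section~4.1]{LR} study the two-dimensional domain
$A=k[s^5,s^4t,st^4,t^5]$, localized at its homogeneous maximal ideal. They show
that $\m^2H^1_\m(A)=0$, that the right side of \eqref{formula} is $8$, and that
$(s^{10},t^{10})\subseteq\m^2$ has index of reducibility $4$.
Theorem~\ref{main} gives index $8$ for all parameter ideals in $\m^4$.
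Theorem~\ref{sharp} gives it in $\m^3$, which is therefore the exact threshold
for this ring.
\end{example}

\end{document}
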